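\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rest}{{\restriction}}
\newcommand{\forces}{\Vdash}
\newcommand{\bV}{{\bf V}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\st}{{\bf st}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\diag}{\mathop{\triangle}}

\begin{document}

\title[Semi--pure properness without trees of conditions]{Iterating
  semi--purely proper forcing notions without trees of conditions}
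\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ros{\l}anowski and Shelah that
$\lambda$--support iterations of semi--purely proper forcing notions are
$\lambda$--proper (where $\lambda$ is strongly inaccessible). The proof
uses products of termspaces in place of trees of conditions, and it shows
that some hypotheses of the theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}
For uncountable $\lambda$, properness has no straightforward analogue
preserved in $\lambda$--support iterations; Ros{\l}anowski \cite{Ro18}
gives an explicit iteration of $\lambda$--proper forcings which collapses
$\lambda^+$. Positive results therefore ask more of the iterands.
Kanamori \cite{Ka80} treated the generalized Sacks forcing, and Friedman
and Zdomskyy \cite{FrZd10} a generalized Miller forcing. Abstract
sufficient conditions were found by Shelah \cite{Sh:587}, by Eisworth
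\cite{Ei03}, and in a series of papers by Ros{\l}anowski and Shelah which
includes \cite{RoSh:860, RoSh:777, RoSh:888}. One of these conditions is
the {\em semi--pure properness\/} of \cite{RoSh:942}, which covers Miller
forcing with club splitting at an inaccessible cardinal. Later,
\cite{RoSh:1001} handled this forcing by means of a different property and
a diamond assumption, and Mildenberger and Shelah \cite{MiSh25} obtained
its iterability from the fact that it adds a diamond sequence. Recent
applications of the theory can be found in Ros{\l}anowski \cite{Ro26}.

This note gives a new proof of the iteration theorem for semi--pure
properness, \cite[Theorem 2.7]{RoSh:942}, in its full generality (Theorem
\ref{main} below). The only earlier proof known to us is the original one,
which is modelled on \cite[Theorem 2.7]{RoSh:888}. We keep its outline.
A generic condition is built by playing the main game on more and more
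coordinates, with names being decided whenever a pure extension can decide
them, and genericity is then checked by playing the auxiliary games.

What changes is the way one round is played. In \cite{RoSh:942} each round
produces two trees of conditions, the second by a transfinite recursion on
such trees. That tree is then amalgamated twice, into names for moves in
the main games and into a term of a fusion sequence. At the end, an
induction along the iteration recovers a branch of the tree from the
fusion. None of these steps is needed here. We order the names on each
coordinate by what the {\em weakest\/} condition forces about them, so the
games on different coordinates do not interact. The legal replies in all
the games together then form a cone in a product of termspaces, and a
round consists of picking a point of this cone which lies in a few open
dense sets.

Termspace forcing is an old tool, usually credited to Laver; see Cummings
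\cite[Section 22]{Cu10}. Products of the termspaces of a long iteration
have been used before as well, for instance in \cite{TP16}. We claim no
novelty for the facts collected in \S1.2, but we prove them, so that only
the basic theory of forcing is assumed. The iteration theorem is proved in
the second section. In the third section we note that the same argument
works with weaker hypotheses.

\subsection{Notation}
For unexplained notions see Jech \cite{J}. As in \cite{RoSh:942},
$p\leq q$ means that {\em $q$ is stronger than $p$}.

\begin{enumerate}
\item Throughout, $\lambda$ is a strongly inaccessible cardinal and $\chi$
  is a large enough regular cardinal, with a well ordering $<^*_\chi$ of
  $\cH(\chi)$. Limit ordinals are nonzero.
\item A forcing notion is a preorder with a weakest element $\emptyset$.
  Names carry a dot, except for entries of conditions and of systems of
  conditions. We write $\forces_\bbP\varphi$ if the weakest condition
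  forces $\varphi$.
\item A normal filter on $\lambda$ is a proper filter which contains the
  co-bounded sets and is closed under diagonal intersections. Such a filter
  is $({<}\lambda)$--complete and contains every club. If $D$ is normal,
  then $D^{\bV^\bbP}$ denotes the normal filter which $D$ generates in the
  extension by $\bbP$.
\item In a {\em $\lambda$--support product\/} each element differs from
  $\emptyset$ on at most $\lambda$ coordinates. These coordinates form its
  {\em support}.
\end{enumerate}

\subsection{Background on termspaces}

\begin{definition}
\label{games}
Let $\bbR$ be a preorder, $r\in\bbR$, and let $\theta$ be an ordinal.
\begin{enumerate}
\item In round $i<\theta$ of the game $\Game^\theta_0(\bbR,r)$, Incomplete
  plays a condition above $r$ and above all earlier moves, and Complete
  extends it. Complete wins if legal moves exist in every round. We call
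  $\bbR$ {\em strategically $({<}\lambda)$--complete\/} if she has a
  winning strategy for $\theta=\lambda$ and every $r$, and {\em
  strategically $({\leq}\kappa)$--complete\/} if she has one for
  $\theta=\kappa+1$ and every $r$.
\item The game $\Game^\theta_1(\bbR,r)$ has the opposite order of moves.
  In round $i<\theta$, COM plays $r_i$ above all earlier moves, with
  $r_0=r$, and INC replies with some $r'_i\geq r_i$. COM wins if she can
  always move. We say that {\em COM wins $\Game^\theta_1$ on $\bbR$\/} if
  she has a winning strategy for every $r$. When $\bbR$ has a weakest
  element $\emptyset$, her strategy is {\em lazy\/} if she plays
  $\emptyset$ whenever $r$ and all earlier moves equal $\emptyset$.
\item A forcing notion $\bbP$ is {\em $\lambda$--proper\/} (in the standard
  sense) if for some $x\in\cH(\chi)$ the following holds. Whenever
  $N\prec(\cH(\chi),\in,<^*_\chi)$, $|N|=\lambda$,
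  ${}^{<\lambda}N\subseteq N$, $\bbP,x\in N$ and $p\in\bbP\cap N$, there is
  $q\geq p$ which is {\em $(N,\bbP)$--generic}, that is,
  $q\forces\dot\tau\in N$ for each $\bbP$--name $\dot\tau\in N$ for an
  ordinal.
\end{enumerate}
\end{definition}

\begin{observation}
\label{basic}
Let $\theta\leq\lambda$.
\begin{enumerate}
\item If Complete has a winning strategy in $\Game^\theta_0(\bbR,r)$, then
  COM has one in $\Game^\theta_1(\bbR,r)$.
\item If COM wins $\Game^\theta_1$ on a forcing notion, then she can do so
  with lazy strategies.
\item If COM wins $\Game^\theta_1$ on each factor of a full product of
  preorders, or of a $\lambda$--support product of forcing notions, then
  she wins it on the product.
\item If COM wins $\Game^{\mu+1}_1$ on $\bbR$, then any $\mu$ open dense
  subsets of $\bbR$ have dense intersection.
\end{enumerate}
\end{observation}

\begin{proof}
(1) COM keeps a side play of $\Game^\theta_0$ in which the moves of INC
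serve as those of Incomplete and Complete follows her strategy. In round
$i>0$, COM plays any condition which is a legal next move of Incomplete.
Then INC's reply is legal for Incomplete too.

(2) Starting from $\emptyset$, she waits for the first
$r'_j\neq\emptyset$ and then switches to a winning strategy in
$\Game^\theta_1(\bbR,r'_j)$.

(3) She plays coordinatewise, using lazy strategies in the second case.

(4) Let INC enter the $i$th set in round $i$, and take COM's move in round
$\mu$.
\end{proof}

\begin{definition}
\label{terms}
Let $\langle\bbP_\xi,\dot\bbQ_\xi:\xi<\gamma\rangle$ be a
$\lambda$--support iteration with limit $\bbP_\gamma$.
\begin{enumerate}
\item The {\em termspace\/} $T_\xi$ is a set of $\bbP_\xi$--names for
  members of $\dot\bbQ_\xi$, containing exactly one name from each class of
  names forced to be equal. Its members are called {\em terms}. If $\dot R$
  is a name for a preorder on $\dot\bbQ_\xi$, then $T_\xi[\dot R]$ is
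  $T_\xi$ preordered by the relation
  $\forces_{\bbP_\xi}a\mathrel{\dot R}b$. The order of $T_\xi[\leq]$ is
  denoted by $\preceq$.
\item As usual, we identify the set $\bbP_\gamma$ with the
  $\lambda$--support product of the sets $T_\xi$. Thus $p\leq q$ if and
  only if $q\rest\xi\forces p(\xi)\leq q(\xi)$ for all $\xi<\gamma$. We
  write $p\preceq q$ if $p(\xi)\preceq q(\xi)$ for all $\xi<\gamma$. This
  implies $p\leq q$.
\end{enumerate}
\end{definition}

We treat $\bbP_\xi$--names as $\bbP_\gamma$--names. If $a,b,\dot R$ are
$\bbP_\xi$--names, then $r\in\bbP_\gamma$ forces $a\mathrel{\dot R}b$ if
and only if $r\rest\xi$ does.

Games in $\bV^{\bbP_\xi}$ will be {\em played with names}, in the following
sense. Fix a name for a winning strategy, and let the opponent supply names
which the weakest condition forces to be legal moves. In each round, limit
or not, the maximal principle gives names for the move prescribed by the
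strategy. The weakest condition then forces that the resulting sequence is
a play according to that strategy.

\begin{lemma}
\label{termlemma}
Suppose that, in \ref{terms}, every $\dot\bbQ_\xi$ is forced to be
strategically $({<}\lambda)$--complete.
\begin{enumerate}
\item If it is forced that COM wins $\Game^\theta_1$ on
  $(\dot\bbQ_\xi,\dot R)$, then she wins $\Game^\theta_1$ on
  $T_\xi[\dot R]$.
\item For $\xi<\gamma$ let $\dot R_\xi$ be a $\bbP_\xi$--name for a
  preorder on $\dot\bbQ_\xi$. If $p,r\in\bbP_\gamma$ and
  $r\forces p(\xi)\mathrel{\dot R_\xi}r(\xi)$ for all $\xi$, then there is
  $r^*\geq r$ such that
  $\forces_{\bbP_\xi}p(\xi)\mathrel{\dot R_\xi}r^*(\xi)$ for all $\xi$.
\item Given $p\in\bbP_\gamma$ and fewer than $\lambda$ open dense subsets
  of $\bbP_\gamma$, some $r\succeq p$ lies in all of them. In particular,
  $\bbP_\gamma$ adds no new sequences of length ${<}\lambda$ of ground
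  model objects.
\item Let $D$ be a normal filter on $\lambda$ and $\xi<\gamma$. In
  $\bV^{\bbP_\xi}$, for each $A\in D^{\bV^{\bbP_\xi}}$ there is a sequence
  $\langle A_i:i<\lambda\rangle$ of members of $D$ such that all limit
  ordinals in $\diag_{i<\lambda}A_i$ belong to $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Play with names.

(2) Let $r^*(\xi)$ be the term for ``$r(\xi)$ if
$p(\xi)\mathrel{\dot R_\xi}r(\xi)$, and $p(\xi)$ otherwise''. The support
of $r^*$ is covered by those of $p$ and $r$. If
$r\rest\xi\leq r^*\rest\xi$, then $r^*\rest\xi\forces r^*(\xi)=r(\xi)$, so
$r\leq r^*$ follows by induction.

(3) By (2), an open dense subset of $(\bbP_\gamma,\leq)$ is also open dense
in $(\bbP_\gamma,\preceq)$. By (1) and \ref{basic}(1,3), COM wins
$\Game^\lambda_1$ on the latter order. Apply \ref{basic}(4).

(4) The family of sets $A$ admitting such a sequence includes $D$ and is
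closed under supersets and finite intersections, so we only need to check
diagonal intersections. Let $\langle A_{j,i}:i<\lambda\rangle$ work for
$A^j$, for $j<\lambda$. By (3), the sets $\bigcap_{i,j\leq\alpha}A_{j,i}$
(for $\alpha<\lambda$) belong to $D$, and they work for
$\diag_{j<\lambda}A^j$.
\end{proof}

\section{Semi-purity and products of termspaces}
We begin by recalling the notions introduced in \cite[Definitions 2.1,
2.3]{RoSh:942}. Let $f:\lambda\longrightarrow\lambda+1$.

\begin{definition}
\label{purity}
A forcing notion with {\em $f$--complete semi-purity\/} is a strategically
$({<}\lambda)$--complete forcing notion $(\bbQ,\leq)$ equipped with
preorders ${\leq^\alpha_\pr}\subseteq{\leq}$ on $\bbQ$, for
$\alpha<\lambda$, such that $(\bbQ,\leq^\alpha_\pr)$ is strategically
$({\leq}\kappa)$--complete whenever $\kappa<f(\alpha)$ is an infinite
cardinal.
\end{definition}

\begin{definition}
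\label{spp}
Let $\bbQ$ be as in \ref{purity} and $p\in\bbQ$. Let $D$ be a normal filter
on $\lambda$, and let $\bar Y=\langle Y_\alpha:\alpha<\lambda\rangle$ be an
{\em indexing sequence}, which means that each $Y_\alpha$ is a non-empty
subset of ${}^\alpha\lambda$ of size ${<}\lambda$.
\begin{enumerate}
\item Let $\bar q=\langle q_{\alpha,\eta}:\alpha<\lambda,\ \eta\in
  Y_\alpha\rangle$ be a system of conditions. The {\em auxiliary game\/}
  for $p,\bar q$ is $\Game^\lambda_1(\bbQ,p)$ with the following additions.
  Along with $r_\alpha$, COM plays $A_\alpha\in D$ and
  $\eta_\alpha\in{}^\alpha\lambda$, so that $A_\alpha\subseteq A_\beta$ and
  $\eta_\beta=\eta_\alpha\rest\beta$ for $\beta<\alpha$. She wins if she
  can always move and
\begin{enumerate}
\item[$(\odot)$] $\eta_\delta\in Y_\delta$ and
  $q_{\delta,\eta_\delta}\leq^\delta_\pr r_\delta$ for every limit
  $\delta\in\diag_{\alpha<\lambda}A_\alpha$.
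\end{enumerate}
  If she has a winning strategy, $p$ is called {\em aux-generic over
  $\bar q$}.
\item In round $\alpha<\lambda$ of the {\em main game\/} for $p$, Generic
  plays pairwise incompatible conditions
  $\langle p_{\alpha,\eta}:\eta\in Y_\alpha\rangle$, and Antigeneric
  replies with $\langle q_{\alpha,\eta}:\eta\in Y_\alpha\rangle$ such that
  $p_{\alpha,\eta}\leq^\alpha_\pr q_{\alpha,\eta}$. Generic wins if some
  $p^*\geq p$ is aux-generic over the system of all the replies.
\item A forcing notion is {\em $f$--semi-purely proper over $\bar Y,D$\/}
  if it carries an $f$--complete semi-purity for which Generic has a
  winning strategy in the main game for every condition.
\end{enumerate}
\end{definition}

The next lemma takes care of one round of the construction.

\begin{lemma}
\label{round}
Let $\langle\bbP_\xi,\dot\bbQ_\xi:\xi<\gamma\rangle$ be a
$\lambda$--support iteration of forcing notions with $f$--complete
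semi-purity. Let $\delta<\lambda$, $w\in[\gamma]^{<\lambda}$, let $Y^\xi$
(for $\xi\in w$) be non-empty sets, and let $\Upsilon$ be a set of
$\bbP_\gamma$--names for ordinals. Assume that
$|\prod_{\xi\in w}Y^\xi|\cdot|\Upsilon|\leq\mu<f(\delta)$ for an infinite
cardinal $\mu$. Put
\[\bbS=\prod_{\xi\in w}\big(T_\xi[\leq^\delta_\pr]\big)^{Y^\xi}\ \times
  \prod_{\xi\in\gamma\setminus w}T_\xi[\leq],\]
where the first product is full and the second has $\lambda$--support. For
$s\in\bbS$ and $t\in\prod_{\xi\in w}Y^\xi$ define $s^t\in\bbP_\gamma$ by
\[s^t(\xi)=s(\xi)(t(\xi))\ \mbox{ if }\xi\in w,\qquad
  s^t(\xi)=s(\xi)\ \mbox{ if }\xi\notin w.\]
Then every $a\in\bbS$ has an extension $b\in\bbS$ with the following
property.
\begin{enumerate}
\item[$(\circledast)$] Suppose $t\in\prod_{\xi\in w}Y^\xi$,
  $\dot\tau\in\Upsilon$, and $r\in\bbP_\gamma$ forces $\dot\tau=\zeta$. If
  $r$ also forces
\[b^t(\xi)\leq^\delta_\pr r(\xi)\ \mbox{ for }\xi\in w\quad\mbox{ and }
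  \quad b^t(\xi)\leq r(\xi)\ \mbox{ for }\xi\in\gamma\setminus w,\]
  then $b^t\forces\dot\tau=\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mu<\lambda$, it remains a cardinal in each $\bV^{\bbP_\xi}$. So, by
\ref{basic}(1,3) and \ref{termlemma}(1), COM wins $\Game^{\mu+1}_1$ on
$\bbS$. Let $\cO_{t,\dot\tau}$ consist of those $s\in\bbS$ for which either
$s^t$ decides $\dot\tau$, or there is no extension $u\in\bbS$ of $s$ such
that $u^t$ decides $\dot\tau$. This set is dense, and it is open because
$s\mapsto s^t$ preserves order. By \ref{basic}(4), some extension $b$ of
$a$ belongs to all the sets $\cO_{t,\dot\tau}$.

Let $t,\dot\tau,r$ be as in $(\circledast)$. Apply \ref{termlemma}(2) to
$b^t$ and $r$, using $\leq^\delta_\pr$ on $w$ and $\leq$ elsewhere, to get
$r^*\geq r$. In $b$, replace each entry selected by $t$ (including the
entries outside $w$) with the corresponding $r^*(\xi)$. This gives an
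extension $u\in\bbS$ of $b$ with $u^t=r^*$. As $r^*$ decides $\dot\tau$ and
$b\in\cO_{t,\dot\tau}$, the condition $b^t$ decides $\dot\tau$. The value
is $\zeta$, since $b^t\leq r^*$.
\end{proof}

\begin{theorem}
[Ros{\l}anowski and Shelah {\cite[Theorem 2.7]{RoSh:942}}]
\label{main}
Let $\lambda$ be strongly inaccessible, $D$ a normal filter on $\lambda$
and $f:\lambda\longrightarrow\lambda+1$. Let $\kappa_\alpha$ (for
$\alpha<\lambda$) be infinite cardinals with
$(\kappa_\alpha)^{|\alpha|}<f(\alpha)$, and let
$\bar Y^\xi=\langle Y^\xi_\alpha:\alpha<\lambda\rangle$ (for $\xi<\gamma$)
be indexing sequences with $|Y^\xi_\alpha|\leq\kappa_\alpha$. If
$\langle\bbP_\xi,\dot\bbQ_\xi:\xi<\gamma\rangle$ is a $\lambda$--support
iteration and, for all $\xi<\gamma$,
\[\forces_{\bbP_\xi}\mbox{`` $\dot\bbQ_\xi$ is $f$--semi-purely proper over
  $\bar Y^\xi,D^{\bV^{\bbP_\xi}}$ '',}\]
then the limit $\bbP_\gamma$ is $\lambda$--proper.
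\end{theorem}

\begin{proof}
Fix names for the witnessing relations $\leq^\alpha_\pr$. For $\xi<\gamma$
and $c\in T_\xi$ fix a lazy winning strategy $\st^0_{\xi,c}$ of COM in
$\Game^\lambda_1(T_\xi[\leq],c)$, and a $\bbP_\xi$--name
$\dot\st_{\xi,c}$ for a winning strategy of Generic in the main game for
$c$. Let $x$ code these choices and the objects in the statement, and let
$N$ and $p\in\bbP_\gamma\cap N$ be as in \ref{games}(3). Then
$\lambda\subseteq N$, so members of $N$ of size ${\leq}\lambda$ are subsets
of $N$. In particular, conditions from $N$ have their supports inside $N$.

Write $N=\{x_\alpha:\alpha<\lambda\}$. Among the $x_\alpha$ with
$\alpha<\delta$, let $w_\delta$ be the set of ordinals below $\gamma$ and
$\Upsilon_\delta$ the set of $\bbP_\gamma$--names for ordinals. Both sets
belong to $N$. For $\xi\in N\cap\gamma$ let $e(\xi)$ be the least $\delta$
with $\xi\in w_\delta$. Let $\bbS_\delta$ be the product of Lemma
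\ref{round} for $\delta$, $w_\delta$ and
$\langle Y^\xi_\delta:\xi\in w_\delta\rangle$. If $\delta>0$, the lemma
applies to $\bbS_\delta$ and $\Upsilon_\delta$ with
$\mu=(\kappa_\delta)^{|\delta|}$. For $\delta=0$ its conclusion is trivial,
as $\Upsilon_0=\emptyset$.
\medskip

\noindent{\sc Step 1:} {\em Constructing $q$.}\quad
A coordinate $\xi$ plays $\Game^\lambda_1$ until it enters $w_\delta$, and
the main game from then on. Precisely, we choose
$a_\delta,b_\delta\in\bbS_\delta\cap N$ by recursion on $\delta<\lambda$ as
follows.
\begin{enumerate}
\item[$(*)_1$] If $\xi\in\gamma\setminus w_\delta$, then $a_\delta(\xi)$ is
  the move given by $\st^0_{\xi,p(\xi)}$ after
  $\langle a_\alpha(\xi),b_\alpha(\xi):\alpha<\delta\rangle$.
\item[$(*)_2$] If $\xi\in w_\delta$, let $c_\xi$ be the move given by
  $\st^0_{\xi,p(\xi)}$ after
  $\langle a_\alpha(\xi),b_\alpha(\xi):\alpha<e(\xi)\rangle$. Play the main
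  game for $c_\xi$ with names, Generic following $\dot\st_{\xi,c_\xi}$.
  Antigeneric copies her moves in the rounds $\alpha<e(\xi)$, and he plays
  $b_\alpha(\xi)$ in the rounds $e(\xi)\leq\alpha<\delta$. Then
  $a_\delta(\xi)$ is the system of terms for Generic's move in round
  $\delta$.
\item[$(*)_3$] $b_\delta\in N$ is an extension of $a_\delta$ in
  $\bbS_\delta$ which satisfies $(\circledast)$ for $\Upsilon_\delta$.
\end{enumerate}
By laziness, outside $w_\delta$ the support of $a_\delta$ is covered by the
supports of $p$ and of the earlier $b_\alpha$. Hence
$a_\delta\in\bbS_\delta$. It is definable from $x$, $p$,
$\langle w_\alpha:\alpha\leq\delta\rangle$ and
$\langle b_\alpha:\alpha<\delta\rangle$, so $a_\delta\in N$, and $b_\delta$
exists by Lemma \ref{round} and elementarity. Extending $a_\delta$ in
$\bbS_\delta$ means exactly making a legal reply on every coordinate, so
all the plays continue.

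For $\xi\in N\cap\gamma$, Generic is forced to win the play described in
$(*)_2$. Choose a term $q(\xi)\succeq c_\xi$ which is forced to be
aux-generic over Antigeneric's replies in that play. For the other
$\xi<\gamma$ put $q(\xi)=\emptyset$. Then $q\in\bbP_\gamma$, and
\begin{enumerate}
\item[$(*)_4$] $p\preceq q$, and $b_\delta(\xi)\preceq q(\xi)$ whenever
  $\xi\in\gamma\setminus w_\delta$.
\end{enumerate}
Indeed, if $\xi\in N$, then $c_\xi$ is above $p(\xi)$ and above
$b_\delta(\xi)$ for all $\delta<e(\xi)$. If $\xi\notin N$, then all these
terms are $\emptyset$.
\medskip

\noindent{\sc Step 2:} {\em $q$ is $(N,\bbP_\gamma)$--generic.}\quad
Let $\dot\tau\in N$ be a name for an ordinal, and let $q'\geq q$ force
$\dot\tau=\zeta$. It suffices to show that $\zeta\in N$. By
\ref{termlemma}(2) we may assume $q\preceq q'$.

We play a game of length $\lambda$ on each coordinate again. If
$\xi\in N\cap\gamma$, it is the auxiliary game for $q(\xi)$, played with
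names, and COM follows a name for a winning strategy. Call her moves
$(r_\alpha(\xi),\dot A^\xi_\alpha,\dot\eta^\xi_\alpha)$, and let
$\dot A^\xi_{\alpha,i}$ (for $i<\lambda$) name the members of $D$ which
\ref{termlemma}(4) provides for $\dot A^\xi_\alpha$. If
$\xi\in\gamma\setminus N$, the game is
$\Game^\lambda_1(T_\xi[\leq],\emptyset)$, and COM's moves $r_\alpha(\xi)$
are given by $\st^0_{\xi,\emptyset}$. By laziness, her moves in round
$\alpha$ form a condition $r_\alpha\in\bbP_\gamma$, and $r_0=q$.

INC replies on all coordinates at once with a condition
$r'_\alpha\succeq r_\alpha$. He plays $r'_0=q'$, and for $\alpha>0$ he uses
\ref{termlemma}(3) to ensure that
\begin{enumerate}
\item[$(*)_5$] $r'_\alpha$ decides $\dot\eta^\xi_\alpha$ and
  $\dot A^\xi_{\beta,i}$ for all $\xi\in w_\alpha$ and
  $\beta,i\leq\alpha$.
\end{enumerate}
Let $B_\alpha\in D$ be the intersection of the fewer than $\lambda$ values
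of the names $\dot A^\xi_{\beta,i}$ decided in $(*)_5$ (with
$B_0=\lambda$). When the plays are over, pick a limit ordinal
$\delta\in\diag_{\alpha<\lambda}B_\alpha$ so large that
$\dot\tau\in\Upsilon_\delta$.

Consider $\xi\in w_\delta$. Then $\xi\in w_\alpha$ for all large enough
$\alpha<\delta$, and $r_\delta\succeq r'_\alpha$ for all $\alpha<\delta$.
So $r_\delta$ decides
$\dot\eta^\xi_\delta=\bigcup_{\alpha<\delta}\dot\eta^\xi_\alpha$; call the
value $t(\xi)$. Also, $r_\delta$ forces $\delta\in\dot A^\xi_{\beta,i}$ for
all $\beta,i<\delta$, and hence it forces
$\delta\in\diag_{\beta<\lambda}\dot A^\xi_\beta$. Since
$e(\xi)\leq\delta$, Antigeneric's reply in round $\delta$ was
$b_\delta(\xi)$. Therefore $(\odot)$ gives $t(\xi)\in Y^\xi_\delta$ and
\[r_\delta\forces b_\delta(\xi)(t(\xi))\leq^\delta_\pr r_\delta(\xi).\]
For $\xi\in\gamma\setminus w_\delta$ we have
$b_\delta(\xi)\preceq q(\xi)\preceq r_\delta(\xi)$ by $(*)_4$. Finally,
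$r_\delta\geq q'$ forces $\dot\tau=\zeta$. Thus $(\circledast)$ applies and
yields $(b_\delta)^t\forces\dot\tau=\zeta$. But $b_\delta,\dot\tau\in N$,
and $t\in N$ because ${}^{<\lambda}N\subseteq N$. Hence $\zeta\in N$.
\end{proof}

\begin{remark}
\label{noinc}
The proof never used that the conditions played by Generic are pairwise
incompatible. In \cite{RoSh:942} this is what allows a tree of conditions
to be amalgamated into names for Antigeneric's moves. Here the names are
chosen first, and the conditions $(b_\delta)^t$ are read off from them.
\end{remark}

\section{Are the indexing sequences needed?}
In \cite[Remark 2.8]{RoSh:942} it is pointed out that the proof given there
requires the sets $Y_\alpha$ to be known before the main game begins. Once
incompatibility is out of the way, this requirement is easy to remove.

\begin{definition}
The {\em free game\/} is the main game of \ref{spp}(2) with two changes.
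Generic herself chooses a non-empty set $Y_\alpha\subseteq{}^\alpha\lambda$
in round $\alpha$, and her conditions need not be incompatible.
Aux-genericity refers to the sets she has chosen.
\end{definition}

\begin{corollary}
\label{free}
Let $D$ be a normal filter on $\lambda$, and let
$f:\lambda\longrightarrow\lambda+1$ be such that
$S=\{\delta<\lambda:2^{|\delta|}<f(\delta)\}$ meets every member of $D$.
Let $\langle\bbP_\xi,\dot\bbQ_\xi:\xi<\gamma\rangle$ be a
$\lambda$--support iteration. Suppose that each $\dot\bbQ_\xi$ is forced to
carry an $f$--complete semi-purity for which Generic has a winning strategy
in the free game for every condition, with respect to
$D^{\bV^{\bbP_\xi}}$. Then $\bbP_\gamma$ is $\lambda$--proper.
\end{corollary}

\begin{proof}
Working in $\bV^{\bbP_\xi}$, we show that Generic can win the free game
while always choosing ${}^\alpha\alpha$ as her index set. She keeps a side
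play in which she follows a winning strategy. When it prescribes $Y_\alpha$
and $\langle p_{\alpha,\eta}:\eta\in Y_\alpha\rangle$, she plays
$p_{\alpha,\eta}$ at the indices $\eta\in Y_\alpha\cap{}^\alpha\alpha$, and
$\emptyset$ at the remaining $\eta\in{}^\alpha\alpha$. She transfers the
replies at $Y_\alpha\cap{}^\alpha\alpha$ to the side play, and there she
puts $q_{\alpha,\eta}=p_{\alpha,\eta}$ for
$\eta\in Y_\alpha\setminus{}^\alpha\alpha$.

Let $p^*$ witness that she won the side play. Modify COM's winning strategy
for $p^*$ by deleting from $A_\alpha$ all ordinals up to and including
$\sup{\rm rng}(\eta_\alpha)$. If a limit $\delta$ lies in the diagonal
intersection of these smaller sets, then
$\eta_\delta\in Y_\delta\cap{}^\delta\delta$. So $p^*$ is aux-generic over
the actual replies as well.

The sets ${}^\alpha\alpha$ are the same in $\bV$ and in $\bV^{\bbP_\xi}$.
By Remark \ref{noinc} we may thus run the proof of Theorem \ref{main} with
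$Y^\xi_\alpha={}^\alpha\alpha$. In $(*)_3$ use Lemma \ref{round} with
$\mu=2^{|\delta|}$ if $\delta\in S$ is infinite, and put
$b_\delta=a_\delta$ otherwise. In Step 2 pick $\delta$ from $S$.
\end{proof}

\begin{problem}
For a single forcing notion, $\omega+\delta<f(\delta)$ for all $\delta$ is
enough to get $\lambda$--properness \cite[Proposition 2.5]{RoSh:942}. Is it
enough for iterations?
\end{problem}

\end{document}
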